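\documentclass[12pt,a4paper,oneside]{article}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{\small Remark}
\newtheorem{exam}[defi]{\small Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\gal}{\operatorname{G}}
\newcommand{\Tor}{\operatorname{T}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\norm}{\operatorname{N}}

\newenvironment{myabstract}{\centerline{\large\bfseries Abstract}\medskip\small}{\par}
\newenvironment{myrem}{\begin{rem}\small}{\end{rem}}
\newenvironment{myexam}{\begin{exam}\small}{\end{exam}}

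\usepackage{titlesec}
\titleformat{\section}{\normalfont\bfseries\large}{\thesection.}{0.3em}{}

\title{\Large\bfseries The Nesting Depth of Real Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{myabstract}
\noindent Let $K=K_0\subseteq K_1\subseteq\ldots$ be the tower of ordered
fields in which each field arises from the preceding one by adjoining all
real radicals. For a given $x$ we determine the least $j$ with $x\in K_j$.
This answers a question of Brenner, Kaid and Storch and solves the denesting
problem for real radicals of arbitrary depth. An expression of minimal depth
always exists inside the splitting field of $x$ with one explicit root of
unity adjoined, and over a number field it can be found in time polynomial
in the size of the splitting field. We show that new primes in the indices
of the roots never lower the depth, and that expressions with odd indices
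can be denested optimally in polynomial time. We also give a complete
criterion and a polynomial time test for solvability by real radicals, and
the sharp bound $1+\frac32\log_2n$ for the depth in degree $n$.
\end{myabstract}

\bigskip

\section{Introduction}\label{intro}

We begin with the notation. In the whole paper $K$ is an ordered field, $R$
is a real closure of $K$ and $C:=R[i]$. The Galois group of an extension
$L|F$ is written $\gal(L|F)$. The generator $c$ of $\gal(C|R)$ inverts every
root of unity, and its restrictions are also called $c$. We write
$\mu_n\subseteq C^\times$ for the group of $n$-th roots of unity, $\mu$ for
the union of these groups, and $N^+:=N\cap R$ for a subfield $N\subseteq C$.

\smallskip

A \emph{real field} is a field $F$ with $K\subseteq F\subseteq R$. Whatever
we prove for $K$ applies to every real field. We put $\gal_F:=\gal(C|F)$, we
denote the group of positive elements of $F$ by $F_+^\times$, and the field
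generated by their square roots by $\widetilde F$. For real fields
$F\subseteq E$ let
$$\Tor(E|F):=\{y\in E_+^\times: y^n\in F\text{ for some }n\geq1\},\qquad
\D(E|F):=\Tor(E|F)/F_+^\times .$$
The elements of $\Tor(E|F)$ are the \emph{radicals} of $E|F$. The
\emph{order} of a radical is the order of its class in $\D(E|F)$.

\begin{defi}
For a real field $F$ put $F_0:=F$, $F_{j+1}:=F_j[\Tor(R|F_j)]$ and
$F_\infty:=\bigcup_jF_j$. The \emph{depth} of $x\in K_\infty$ is the least
$j$ with $x\in K_j$.
\end{defi}

Thus $K_\infty$ consists of the elements which can be expressed by real
radicals over $K$, and the depth is the least possible number of layers of
root signs. It cannot be read off from a given expression, as Ramanujan's
identity
$$\sqrt[3]{\sqrt[3]{2}-1}=\sqrt[3]{1/9}-\sqrt[3]{2/9}+\sqrt[3]{4/9}$$
shows. H.~Brenner, A.~Kaid and U.~Storch obtain $K_{j+1}$ as the largest
co-Galois extension of $K_j$ in $R$ and ask how the depth can be determined
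\cite[Example 3.9]{bks}. In computer algebra this is the \emph{denesting
problem} for real radicals. It was studied by A.~Borodin, R.~Fagin,
J.~Hopcroft and M.~Tompa \cite{bfht} for expressions in square roots and by
J.~Bl\"omer \cite{bloemer1} for expressions of depth two. The algorithms for
arbitrary depth due to S.~Landau \cite{landau}, G.~Horng and M.-D.~Huang
\cite{hornghuang} and Bl\"omer \cite{bloemer2} admit complex roots of unity
in the result, which makes Kummer theory available. The real fields $K_j$
are in general not normal over $K$. To our knowledge no algorithm for the
real depth was known, whatever its running time.

\smallskip

The difficulty is that a good expression for $x$ may use radicals from
outside $K[x]$. We therefore look for fields with the following property.

\begin{defi}
The \emph{inner tower} of a real field $E$ is defined by $E_{(0)}:=K$ and
$E_{(j+1)}:=E_{(j)}[\Tor(E|E_{(j)})]$. We call $E$ \emph{sufficient} if
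$E_{(j)}=E\cap K_j$ for all $j$.
\end{defi}

The inclusion $E_{(j)}\subseteq E\cap K_j$ always holds. In a sufficient
field, adjoining at each stage all radicals which the field contains leads
to expressions of minimal depth. In section \ref{secgalois} we embed every
finite real extension of $K$ into an explicit finite sufficient field and
describe the depth by its Galois theory (Theorem \ref{maintheo}). Section
\ref{sectowers} gives two more classes of sufficient fields (Theorem
\ref{towertheo}). Section \ref{secsolv} characterises the elements of
$K_\infty$ and bounds their depth (Theorems \ref{criterion} and
\ref{bound}). The algorithms are in Theorem \ref{algotheo}.

\smallskip

From co-Galois theory we use the real case of the theorem of M.~Kneser
\cite{kneser}, see also \cite[Theorem 3.1]{bks}: \emph{If $F$ is a real
field and $U$ is a group with $F_+^\times\subseteq U\subseteq\Tor(R|F)$,
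then every system of representatives for $U/F_+^\times$ is an $F$-basis of
$F[U]$.} In particular, a radical $y$ of order $q$ has degree $q$, and its
conjugates are the elements of $\mu_qy$. The following consequence is
standard.

\begin{prop}\label{disjoint}
Let $F\subseteq E$ be real fields. Then $E\cap F_1=F[\Tor(E|F)]$, and $E$
and $F_1$ are linearly disjoint over this field. If $E|F$ is finite, then
$[E:F]=|\D(E|F)|\,[EF_1:F_1]$.
\end{prop}

\begin{proof}
Representatives for $\Tor(R|F)/\Tor(E|F)$ span $F_1$ over $F[\Tor(E|F)]$.
They are linearly independent over $E$ by Kneser's theorem for the field $E$
and the group $E_+^\times\Tor(R|F)$. All assertions follow.
\end{proof}

\section{Depth and Galois groups}\label{secgalois}

Our aim here is to reduce the infinite tower $(K_j)$ to a chain of subgroups
of one finite group. Two lemmas bound the orders of the radicals which can
occur. For the first compare also \cite[Lemma 4.1]{bks}.

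\begin{lem}\label{exponent}
Let $F$ be a real field and $M|F$ a finite Galois extension whose group has
exponent $e$. Then the order of every radical of $M^+|F$ divides $e$.
\end{lem}

\begin{proof}
It is enough to treat a radical $y$ whose order $q>1$ is a power of a prime
$p$. Let $\zeta$ generate $\mu_q$. Choose $\sigma\in\gal_F$ with
$\sigma y=\zeta y$ and write $\sigma\zeta=\zeta^u$. If $p$ is odd, the
degrees of $F[y]$ and $F[\mu_p]$ are coprime, so we can arrange
$u\equiv1\bmod p$. If $p=2$, we can arrange $u\equiv1\bmod4$, replacing
$\sigma$ by $\sigma c$ if necessary. In both cases $s:=1+u+\dots+u^{e-1}$
and $e$ are divisible by the same powers of $p$. Now $y=\sigma^ey=\zeta^sy$
gives $q\mid e$.
\end{proof}

For the rest of the section let $M|K$ be a finite Galois extension and put
$$m:=2\exp(\gal(M|K)),\qquad N:=M[\mu_m],\qquad G:=\gal(N|K).$$
The exponent of $G$ need not divide $m$. Nevertheless $N$ contains all the
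roots of unity which its radicals require, and this remains so after any
real base change.

\begin{lem}\label{order}
For every real field $F$ the order of every radical of $(NF)^+|F$ divides
$m$.
\end{lem}

\begin{proof}
Let $y$ be such a radical and $\sigma\in\gal(NF|MF)$. The commutator of
$\sigma$ and $c$ is trivial on $MF$ and on $\mu_m$, hence on $NF$. So
$\sigma y$ lies in $R$, and the root of unity $\sigma y/y$ is $\pm1$. It
follows that $y^2\in MF$. Apply Lemma \ref{exponent} to $y^2$.
\end{proof}

For a subgroup $H\subseteq G$ containing $c$ let $Z(H)$ be the group of maps
$z:H\to\mu_m$ with
$$z(\sigma\tau)=z(\sigma)\,\sigma(z(\tau))\quad(\sigma,\tau\in H),
\qquad z(c)=1.$$
We define a descending chain of subgroups containing $c$ by
$$G_0:=G,\qquad
G_{j+1}:=\{\sigma\in G_j: z(\sigma)=1\text{ for all }z\in Z(G_j)\}.$$
The description of the radicals of a single extension by crossed
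homomorphisms is well known, cf.~\cite{albu} and \cite{barrera}. The next
theorem says that the chain $(G_j)$ plays the role for real radicals which
the derived series plays in \cite{landau} and \cite{hornghuang}. The root of
unity only serves to define $N^+$ and does not appear in the resulting
expressions.

\begin{theo}\label{maintheo}
The field $N^+$ is sufficient, and $N\cap K_j$ is the fixed field of $G_j$
for all $j$. In particular, an element $x\in M^+$ lies in $K_\infty$ if and
only if it is fixed by some $G_j$. The least such $j$ is the depth of $x$,
and $x$ has an expression of this depth all of whose radicals lie in $N^+$.
\end{theo}

\begin{proof}
Suppose by induction that $F:=(N^+)_{(j)}$ equals $N\cap K_j$ and is the
fixed field of $G_j$. By Lemma \ref{order} every radical $y$ of $N^+|F$
defines an element $\sigma\mapsto\sigma y/y$ of $Z(G_j)$. Conversely, by
Hilbert's Theorem 90 every $z\in Z(G_j)$ has this form with some
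$y\in N^\times$. Here $y^m\in F$, and $y\in R$ because $z(c)=1$, so that $y$
or $-y$ is a radical. Therefore $(N^+)_{(j+1)}$ is the fixed field of
$G_{j+1}$.

\smallskip

Since $N\cap K_j=F$, restriction identifies $\gal(NK_j|K_j)$ with $G_j$. By
Lemma \ref{order} for the field $K_j$, every radical $y$ of $(NK_j)^+|K_j$
also defines an element of $Z(G_j)$. Hence $y$ is fixed by $G_{j+1}$. By
Proposition \ref{disjoint} these radicals generate $NK_j\cap K_{j+1}$ over
$K_j$. So $G_{j+1}$ fixes $N\cap K_{j+1}$, which means
$N\cap K_{j+1}\subseteq(N^+)_{(j+1)}$.
\end{proof}

\begin{myexam}
The field $M^+$ itself need not be sufficient. Let $x$ be the real zero of
$X^3-X-1$ and $M$ the splitting field over $K=\QQ$. The discriminant is
$-23$, so $\mu_3\not\subseteq M$ and the inner tower of $M^+=\QQ[x]$ is
constant. But $N^+$ contains $\sqrt{69}$, and $x$ has depth $2$ by Cardano's
formula.
\end{myexam}

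We record the classical case of a real Galois extension, cf.~\cite{isaacs}.
For a finite group $P$ let $P^{[0]}:=P$ and let $P^{[j+1]}$ be generated by
the squares of the elements of $P^{[j]}$.

\begin{prop}\label{realgalois}
Let $E|K$ be a finite Galois extension with $E\subseteq R$ and group $P$.
Then $\gal(E|E\cap K_j)=P^{[j]}$ and $E\cap K_1=E\cap\widetilde K$. In
particular, $E\subseteq K_\infty$ if and only if $P$ is a $2$-group. If
$P^{[s]}=1$ with $s\geq1$, then $E\subseteq(\widetilde K)_{s-1}$.
\end{prop}

\begin{proof}
All conjugates of a radical of $EK_j|K_j$ lie in $R$, so its order is at
most $2$. Hence $EK_j\cap K_{j+1}$ is the compositum of the quadratic
subextensions of $EK_j|K_j$. This gives the first assertions. For the last
one apply them to $E\widetilde K|\widetilde K$, whose group is $P^{[1]}$.
\end{proof}

\section{Products of radical towers}\label{sectowers}

We now start from a given expression and ask which further radicals can help
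to simplify it. An extension of real fields is called a \emph{radical tower}
if it is obtained in finitely many steps, each of which adjoins a radical of
prime order. If $E|F$ is a radical tower and $F'\supseteq F$ is a real
field, then $EF'|F'$ is a radical tower: each step keeps its degree or
becomes trivial. The field $K_j$ is a directed union of radical towers over
$K$.

\smallskip

The three lemmas below show that, with one exception, forming the compositum
of two towers creates no new radicals.

\begin{lem}\label{onestep}
Let $E=F[s]$ and $E'=F[t]$ be linearly disjoint over the real field $F$,
where $s$ and $t$ are radicals of prime orders $k$ and $\ell$. Let $p$ be a
prime and assume that $k,\ell,p$ are not all equal to $2$. Then
$(EE')^\times/E^\times E'^\times$ has no element of order $p$.
\end{lem}

\begin{proof}
Let $y=\sum a_{uv}s^ut^v$, with $a_{uv}\in F$, $0\leq u<k$ and
$0\leq v<\ell$, satisfy $y^p\in E^\times E'^\times$. For
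$(\zeta,\eta)\in\mu_k\times\mu_\ell$ there is $\rho\in\gal_F$ with
$\rho s=\zeta s$ and $\rho t=\eta t$. Put $y(\zeta,\eta):=\rho y$ and
$$\kappa(\zeta,\eta):=
\frac{y(\zeta,\eta)\,y(1,1)}{y(\zeta,1)\,y(1,\eta)}\,.$$
The assumption on $y$ gives $\kappa(\zeta,\eta)\in\mu_p$. It suffices to
prove $\kappa=1$. For then the matrix $(y(\zeta,\eta))$ has rank one. It
arises from $(a_{uv})$ by multiplication with two invertible Vandermonde
matrices, so $(a_{uv})$ has rank one and $y\in E^\times E'^\times$.

\smallskip

If $k=\ell=2$, the values of $\kappa$ lie in $R$ and $p$ is odd, hence
$\kappa=1$. By symmetry we may now assume that $k$ is odd. For $\rho$ as
above, $\rho c\rho^{-1}$ inverts all roots of unity and maps $s,t$ to
$\zeta^2s,\eta^2t$. This yields two kinds of automorphisms.

\smallskip

First, for $\xi\in\mu_k$ there is an element $\tau=\rho c\rho^{-1}c$ which
fixes $t$ and all roots of unity and maps $s$ to $\xi s$. Then
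$$\kappa(\zeta,\eta)=\tau\kappa(\zeta,\eta)
=\kappa(\xi\zeta,\eta)/\kappa(\xi,\eta).$$
So for fixed $\eta$ there is an integer $r$ with $\kappa(\zeta,\eta)=\zeta^r$
for all $\zeta\in\mu_k$. Secondly, there is $\sigma\in\gal_F$ which fixes
$s$ and interchanges $t$ and $\eta t$. Indeed, we can take a suitable $\rho$
if $\ell=2$ and a suitable $\rho c\rho^{-1}$ if $\ell$ is odd. Then
$\sigma\kappa(\zeta,\eta)=\kappa(\sigma\zeta,\eta)^{-1}$, that is,
$(\sigma\zeta)^{2r}=1$. As $k$ is odd, $\zeta^r=1$.
\end{proof}

\begin{lem}\label{product}
Let $E|F$ and $E'|F$ be linearly disjoint radical towers and let $p$ be a
prime. If $p$ or $[E:F]$ is odd, then $(EE')^\times/E^\times E'^\times$ has
no element of order $p$.
\end{lem}

\begin{proof}
Let $F\subseteq B\subseteq E'$ and suppose that the conclusion holds for the
pair $E,B$ over $F$ and for the pair $EB,E'$ over $B$. Let $y\in EE'$ and
$y^p=ab$ with $a\in E^\times$, $b\in E'^\times$. Then $y=\alpha\beta$ with
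$\alpha\in EB$ and $\beta\in E'$, and
$\alpha^p/a=b/\beta^p\in EB\cap E'=B$. Hence $\alpha\in E^\times B^\times$
and $y\in E^\times E'^\times$. The same argument works with $E$ and $E'$
interchanged. So induction on the numbers of steps reduces the assertion to
Lemma \ref{onestep}.
\end{proof}

\begin{lem}\label{squares}
Let $\Omega$ and $E$ be real fields which are linearly disjoint over the
real field $F$. Assume that $\Omega=\widetilde\Omega$ and that $\Omega$ is a
directed union of radical towers over $F$. Then
$(\Omega E)^\times/\Omega^\times E^\times$ has no element of order $2$.
\end{lem}

\begin{proof}
Let $a\in E^\times$ satisfy an equation $y^2=ab$ with $y\in\Omega E$ and
$b\in\Omega^\times$. It suffices to show that $a=u\alpha^2$ with $u\in F$
and $\alpha\in E$, since then $(y/\alpha)^2\in\Omega$ and
$y/\alpha\in\Omega$.

\smallskip

There is a radical tower $B|F$ in $\Omega$ with $b\in B$ and $y\in BE$. If
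$B=F$ we are done. Otherwise let $B|B'$ be its last step, of degree $\ell$.
We show that $a$ satisfies an equation of the same kind with $B'$ in place
of $B$. The norm of $BE|B'E$ gives $\norm(y)^2=a^\ell\norm(b)$ with
$\norm(b)\in B'$. This settles the case of odd $\ell$.

\smallskip

Let $\ell=2$ and denote the conjugation of $BE|B'E$ by a bar. The element
$\norm(y)/a\in R$ has its square in $B'$, so it lies in
$\Omega\cap B'E=B'$. Hence $\bar y/y=\norm(y)/(ab)$ is an element of $B$ of
norm $1$ and equals $\beta/\bar\beta$ for some $\beta\in B^\times$. Now
$y\beta\in B'E$ and $(y\beta)^2=a\cdot b\beta^2$, where
$b\beta^2\in B\cap B'E=B'$.
\end{proof}

\begin{theo}\label{towertheo}
Let $\Omega$ be a directed union of radical towers over $K$. Assume that
these towers have odd degree, or that $\Omega=\widetilde\Omega$. Then
$\Omega$ and $K_j$ are linearly disjoint over $\Omega_{(j)}$ for all $j$. In
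particular, $\Omega$ is sufficient.
\end{theo}

\begin{proof}
Assume the assertion for $j$ and put $F:=\Omega_{(j)}$. Both $\Omega$ and
$K_j$ are directed unions of radical towers over $F$. By Lemmas
\ref{product} and \ref{squares} the group
$(\Omega K_j)^\times/\Omega^\times K_j^\times$ is torsion-free. So every
radical of $\Omega K_j|K_j$ is a product $\alpha\beta$ of positive elements
$\alpha\in\Omega$ and $\beta\in K_j$. Some power of $\alpha$ lies in
$\Omega\cap K_j=F$, that is, $\alpha\in\Tor(\Omega|F)$.

\smallskip

By Proposition \ref{disjoint} the fields $\Omega K_j$ and $K_{j+1}$ are
therefore linearly disjoint over $\Omega_{(j+1)}K_j$. By the induction
hypothesis $\Omega$ and $\Omega_{(j+1)}K_j$ are linearly disjoint over
$\Omega_{(j+1)}$. Together these two facts give the assertion for $j+1$.
\end{proof}

The question which indices can be of use was treated for expressions in
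square roots in \cite{bfht}. The following corollary holds for all
expressions and all depths.

\begin{cor}\label{primes}
Let $S$ be a set of primes and let $x$ have an expression by real radicals
over $K$ whose indices are products of primes in $S$. Then $x$ has an
expression of minimal depth with the same property. If $2\notin S$, then the
field $K[x]$ is sufficient.
\end{cor}

\begin{proof}
Theorem \ref{towertheo} applies to the union $\Omega$ of all radical towers
over $K$ whose steps have degrees in $S$. If $K\subseteq F\subseteq\Omega$,
the order of a radical of $\Omega|F$ is its degree over $F$, hence a product
of primes in $S$. This proves the first assertion.

\smallskip

By a theorem of I.~M.~Isaacs and D.~P.~Moulton, every intermediate field of
a radical tower of odd degree is again a radical tower over the base field.
(This is \cite[Theorem B]{isaacsmoulton}, which holds for all ordered fields
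as noted in the introduction of that paper.) So for $2\notin S$ we can take
$\Omega=K[x]$ in Theorem \ref{towertheo}.
\end{proof}

\begin{myexam}
A tower of quadratic extensions need not be sufficient. Let $K=\QQ$,
$a:=2+\sqrt2$, $E:=\QQ[x]$ and
$$x:=\sqrt{a+\sqrt{3+4\sqrt2}}=\sqrt{(a+\sqrt3)/2}+\sqrt{(a-\sqrt3)/2}
\ \in K_2.$$
None of $3$, $3+4\sqrt2$ and $3(3+4\sqrt2)$ is a square in $\QQ[\sqrt2]$. So
the polynomial $X^4-2aX^2+3$ of $x$ is irreducible over $\QQ[\sqrt2]$ with
dihedral group, and the only proper intermediate field of $E|\QQ[\sqrt2]$ is
$E':=\QQ[\sqrt{3+4\sqrt2}]$. The Galois closure of $E'|\QQ$ is dihedral and
its quadratic subfields are generated by $\sqrt2$, $\sqrt{-23}$ and
$\sqrt{-46}$. Thus $E'$ is neither biquadratic nor of the form
$\QQ[\sqrt[4]b]$, and $E_{(1)}=\QQ[\sqrt2]$. The conjugates of $x$ over
$\QQ[\sqrt2]$ are real, so the radicals of $E|E_{(1)}$ have order at most
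$2$. Hence $E_{(2)}=E'$, which does not contain $x$.
\end{myexam}

\section{Solvability by real radicals}\label{secsolv}

In this section we describe $K_\infty$ in closed form. For $x\in R$ choose a
chain of fields
\begin{equation}\label{chain}
K=L^0\subset L^1\subset\dots\subset L^r=K[x]
\end{equation}
which cannot be refined. Since $F_\infty=K_\infty$ for every real field
$F\subseteq K_\infty$, we have $x\in K_\infty$ if and only if
$L^\nu\subseteq(L^{\nu-1})_\infty$ for $\nu=1,\dots,r$. So it is enough to
study extensions without proper intermediate fields. We need two
preparations.

\begin{lem}\label{cocycle}
Let $F$ be a real field and $V$ a finite $\gal_F$-module with a filtration
of length $r$ whose factors are direct sums of modules $\mu_p$, $p$ prime.
Then every continuous crossed homomorphism $t:\gal_F\to V$ which vanishes on
$c$ vanishes on $\gal_{F_r}$.
\end{lem}

\begin{proof}
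The components of $t$ in the top factor have the form
$\sigma\mapsto\sigma y/y$ with $y^p\in F$ and $cy=y$. They vanish on
$\gal_{F_1}$. Now use induction on $r$.
\end{proof}

\begin{lem}\label{quartic}
Let $L$ be a real field of degree $4$ over $K$ whose Galois closure has the
group $S_4$, with $c$ acting as a transposition. Then
$\widetilde L\subseteq(\widetilde K)_3$.
\end{lem}

\begin{proof}
Let $b_1\in L\setminus K$ be positive, with conjugates $b_2\in R$, $b_3$ and
$b_4=cb_3$. Let $E$ be the fixed field of the dihedral group which preserves
the partition $\{b_1,b_2\},\{b_3,b_4\}$. It is a real cubic extension of $K$
with only one embedding into $R$, so $E\subseteq F:=(\widetilde K)_1$ by
Cardano's formula. The symmetric functions of $b_1,b_2$ have degree at most
$2$ over $E$ and hence lie in $F_1$. Put
$$(u,u'):=\begin{cases}(b_1b_2,\ b_3b_4)&\text{if }b_2>0,\\
\bigl(-b_1b_2(b_1-b_2)^2,\ -b_3b_4(b_3-b_4)^2\bigr)&\text{if }b_2<0.
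\end{cases}$$
Then $u,u'>0$ and $u+u'\in E$. In the first case $uu'\in K$. In the second
case $uu'\pi^2\in K$ for
$\pi:=(b_1-b_3)(b_1-b_4)(b_2-b_3)(b_2-b_4)\in E$, because this is the
product of the norm and the discriminant of $b_1$. So $\sqrt{uu'}\in F$ and
$(\sqrt u\pm\sqrt{u'})^2\in F$, whence $\sqrt u\in F_1$. According to the
case we have
\begin{align*}
(\sqrt{b_1}\pm\sqrt{b_2})^2&=b_1+b_2\pm2\sqrt u\in F_1\quad\text{or}\\
(\sqrt{b_1}\pm\sqrt{-b_2})^4&=(b_1-b_2)^2-4b_1b_2\pm4\sqrt u\in F_1 .
\end{align*}
Therefore $\sqrt{b_1}\in F_2=(\widetilde K)_3$.
\end{proof}

Let now $L$ be a real field of finite degree $n>1$ over $K$ without proper
intermediate fields, with Galois closure $M$. If $L\subseteq K_\infty$, then
$\Gamma:=\gal(M|K)$ is solvable, and we assume solvability from now on. As a
primitive solvable group, $\Gamma$ is a semidirect product $V\rtimes H$.
Here $H:=\gal(M|L)$, and $V$ is a faithful simple $\FF_p[H]$-module with
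$n=p^k$ elements. In particular, $H$ has no normal $p$-subgroup $\neq1$. The
group $\gal_K$ acts on $V$ by conjugation and hence on the simple module
$W:=\Hom(\mu_p,V)$.

\smallskip

For $n=3$ the following theorem contains the casus irreducibilis. For
polynomials with only real zeros see \cite{isaacs}, and for a survey of
other known cases see \cite{jensen}. Modules of roots of unity appear in a
similar way in \cite[Theorem 3.1]{isaacsmoulton}, which characterises the
fields that are themselves radical towers. For odd $p$ the condition on $c$
below says that $L$ has only one $K$-embedding into $R$, and its necessity
is \cite[Theorem C]{isaacsmoulton}.

\begin{theo}\label{criterion}
In this situation the following are equivalent:
\begin{enumerate}
\item $L\subseteq K_\infty$.
\item If $p$ is odd: $c$ acts trivially on $W$, and the image of $\gal_K$ in
$\aut W$ is a $2$-group.

If $p=2$: $H$ has an abelian normal subgroup $A$ of odd order whose index is
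a power of $2$ and whose elements are inverted by $c$, and $[K[\mu_\ell]:K]$
is a power of $2$ for every prime $\ell$ dividing $|A|$.
\item $\widetilde L\subseteq(\widetilde K)_d$, where
$d:=\lfloor\frac32\log_2n\rfloor$.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (3) implies (1). Assume (1). If $H=1$, then $p=2$ by Proposition
\ref{realgalois} and (2) holds. So let $H\neq1$. Then $V=[V,H]$ lies in the
commutator subgroup $\Gamma'$. Take $N$, $G$ and $G_j$ as in section
\ref{secgalois}. The group $G'$ fixes $\mu_m$ and is mapped isomorphically
onto $\Gamma'$. So we may regard $V$ as a normal subgroup of $G$ which fixes
$\mu_m$. Put $V_j:=V\cap G_j$. The elements of $Z(G_j)$ restrict to
homomorphisms of $G_j$-modules $V_j\to\mu_p$ with common kernel $V_{j+1}$.
By Theorem \ref{maintheo}, $V_j$ is trivial as soon as $L\subseteq K_j$.
Hence all composition factors of $V$ as a $\gal_{K_\infty}$-module are
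isomorphic to $\mu_p$. In other words, \emph{$\gal_{K_\infty}$ acts on $W$
through a $p$-group.}

\smallskip

Let $p$ be odd. Then $c$ acts trivially on $W$, so the image $P$ of $\gal_K$
in $\aut W$ is the group of a real Galois extension. By Proposition
\ref{realgalois} the image of $\gal_{K_\infty}$ is normal in $P$ and its
index is a power of $2$. It is a $p$-group and $W$ is simple, so it is
trivial. This proves (2).

\smallskip

Let $p=2$, so that $W=V$. Let $B\subseteq M$ be the fixed field of $V$ and
identify $H$ with $\gal(B|K)$. The image of $\gal_{K_\infty}$ in $H$ is a
$2$-group. It equals $\langle c\rangle$ because $K_\infty$ has no real
quadratic extension. Hence $B^+\subseteq K_\infty$ and
$B\subseteq K_\infty[i]$. The field $B^+$ is Galois over the fixed field of
the centraliser of $c$ in $H$, so this centraliser is a $2$-group by
Proposition \ref{realgalois}.

The Fitting subgroup $A$ of $H$ has odd order. Thus $c$ acts on it without
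fixed points $\neq1$, which implies that $A$ is abelian and is inverted by
$c$. Since $H$ is solvable, $A$ is its own centraliser. So $H/A$ embeds into
$\aut A$, and $c$ is central in $H/A$. The fixed field of
$A\langle c\rangle$ is therefore a real Galois extension of $K$ contained in
$K_\infty$, and $H/A$ is a $2$-group.

A prime divisor $\ell$ of $|A|$ divides $[B^+:K]$, which equals
$\prod_j|\D(B^+K_j|K_j)|$ by Proposition \ref{disjoint}. So one of the
Galois extensions $BK_j|K_j$ contains a radical of order $\ell$ and hence
contains $\mu_\ell$. It follows that $K[\mu_\ell]^+\subseteq K_\infty$, and
Proposition \ref{realgalois} completes the proof of (2).

\smallskip

Now assume (2). Write the image of $\sigma\in\gal_K$ in $\Gamma$ as the
product of $t(\sigma)\in V$ and an element of $H$. Then $t$ is a crossed
homomorphism which vanishes exactly on $\gal_L$.

\smallskip

Let $p$ be odd, let $P$ be as above and $s:=\lfloor\log_2n\rfloor$. Passing
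from a $2$-group to the subgroup generated by its squares at least halves
every orbit of length $>1$. As $P$ acts faithfully on the $n$ elements of
$W$, we get $P^{[s]}=1$. By Proposition \ref{realgalois} the module $V$ is
isomorphic to $\mu_p^k$ over $(\widetilde K)_{s-1}$. Lemma \ref{cocycle}
gives $L\subseteq(\widetilde K)_s$ and so
$\widetilde L\subseteq(\widetilde K)_{s+1}$. For odd $n\geq3$ we have
$s+1\leq d$.

\smallskip

Let $p=2$. For $k=1$ we have $L\subseteq\widetilde K$ and (3) is clear. For
$k\geq2$ the group $A$ is not trivial, and the case $k=2$ is Lemma
\ref{quartic}. So let $k\geq3$. The characters of $A$ on
$V\otimes\bar\FF_2$ are all nontrivial, and $c$ interchanges each of them
with its inverse. Hence $k=2h$ with $h\geq2$. Consider an element of $A$ of
prime power order $\ell^a>1$. Its eigenvalues include a root of unity of
order $\ell^a$, and they are permuted by squaring and by inversion. So $2$
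and $-1$ generate a subgroup of $(\ZZ/\ell^a\ZZ)^\times$ of order at most
$2h$, which forces $\ell^a\leq2^h+1$. In particular,
$$a\leq h\quad\text{and}\quad\ell-1\leq2^h.$$
A Sylow $2$-subgroup of $H$ consists of unitriangular matrices of size
$2h\leq2^h$ over $\FF_2$, so $(H/A)^{[h]}=1$. Furthermore $A$ is its own
centraliser, because $H$ has no normal $2$-subgroup $\neq1$. So $c$ is
central in $H/A$.

Let $E$ be obtained from the fixed field of $VA$ by adjoining $i$ and the
$\mu_\ell$ with $\ell$ dividing $|A|$. Then $\gal(E|K)^{[h]}=1$, and $c$ is
central in $\gal(E|K)$. By Proposition \ref{realgalois} we have
$E^+\subseteq F:=(\widetilde K)_{h-1}$, hence $EF=F[i]$. An element
$\sigma\in\gal_F$ with $\sigma i=(-1)^\varepsilon i$ therefore has the image
$t'(\sigma)c^\varepsilon$ in $H$, where $t'(\sigma)\in A$. It acts on $A$
and on the groups $\mu_\ell$ by the same exponent $(-1)^\varepsilon$. So
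Lemma \ref{cocycle} applies to $t':\gal_F\to A$ with $r=h$ and shows that
$\gal_{F_h}$ acts on $V$ through $\langle c\rangle$. A second application,
to $t$ and the filtration $V\supseteq(c-1)V\supseteq0$, gives
$L\subseteq F_{h+2}$. Thus
$\widetilde L\subseteq F_{h+3}=(\widetilde K)_{2h+2}$, and $2h+2\leq3h=d$.
\end{proof}

\begin{theo}\label{bound}
An element $x\in K_\infty$ of degree $n$ over $K$ has depth at most
$1+\frac32\log_2n$. For $K=\QQ$ and every $n=4^r$, $r\geq1$, this bound is
attained.
\end{theo}

\begin{proof}
For the bound start from $\widetilde K\subseteq K_1$ and apply condition (3)
of Theorem \ref{criterion} to the successive steps of the chain
(\ref{chain}).

\smallskip

Let $\Gamma=\Gamma_r$ be the $r$-fold iterated wreath product of $S_4$, so
that $\Gamma=Q^4\rtimes S_4$ with $Q=\Gamma_{r-1}$. The normal subgroup
$U:=[Q^4,S_4]$ is generated by the elements $(q,q^{-1},1,1)$ and their
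permutations, and $\Gamma/U=Q/Q'\times S_4$. The element $(q,q^{-1},1,1)$ is
the commutator of $(q,1,1,q^{-1})$ with a $3$-cycle. Hence $\Gamma'=UA_4$
and $\Gamma''=UV_4$, where $V_4$ is the Klein four-group, and
$|\Gamma'/\Gamma''|=3$. The group $\Gamma'''\subseteq Q^4$ contains the
commutator $(q,q^{-1},q^{-1},q)$ of $(q,1,q^{-1},1)$ and $(12)(34)$, so it
projects onto each factor $Q$. By induction the derived subgroup
$\Gamma^{(3r-1)}$ preserves each of the lowest blocks of four points and
acts on it as $V_4$.

\smallskip

The composite $f_1\circ\dots\circ f_r$ of generic monic quartics has the
Galois group $\Gamma$ in characteristic zero \cite{odoni}. By Hilbert's
irreducibility theorem the rational specialisations which have this group
over $\QQ[\mu_3]$ are dense for the real topology \cite[Chapter 9]{lang}. We
choose one with all $f_\nu$ close to $X^4-1$. Let $M$ be the splitting field
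over $K=\QQ$, let $x$ be the largest real zero and $L:=\QQ[f_r(x)]$. Then
$\gal(M|\QQ)=\Gamma$, $\mu_3\not\subseteq M$, and exactly two of the four
conjugates of $x$ over $L$ are real.

\smallskip

Let $I_j$ be the image of $\gal(C|K_j[\mu])$ in $\Gamma$. Then $I_0=\Gamma'$
by the Kronecker--Weber theorem, and $I_{j+1}\supseteq I_j'$ by Kummer
theory. The extension $K_1[\mu]|\QQ$ is Galois, and $\gal_\QQ$ acts on
$\gal(K_1[\mu]|\QQ[\mu])$, hence on $I_0/I_1$, through the cyclotomic
character. If $I_0/I_1$ had order $3$, this would imply $\mu_3\subseteq M$.
So $I_1=\Gamma'$, and $I_j\supseteq\Gamma^{(j)}$ for all $j\geq1$.

\smallskip

Put $F:=LK_{3r-1}$. We have shown that $\gal(C|F[\mu])$ induces at least the
group $V_4$ on the four conjugates of $x$ over $L$. Suppose that
$x\in K_{3r}\subseteq F_1$. Then the extension $F[x]|F$ of degree $4$ is
generated by radicals. It is not biquadratic, since $x$ has non-real
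conjugates. So it is generated by one radical of order $4$, and
$F[x,\mu]|F[\mu]$ is cyclic. This is a contradiction. Hence $x$ has depth
$3r+1$.
\end{proof}

\begin{myexam}
The polynomial $X^4-X-1$ has the Galois group $S_4$, the discriminant $-283$
and two real zeros. By the argument above these zeros have depth exactly $4$
over $\QQ$, although $S_4$ has derived length $3$.
\end{myexam}

\section{Algorithms}\label{secalgo}

Finally, let $K\subseteq\RR$ be a number field. An algebraic number is given
by the list of coefficients of its minimal polynomial over $\QQ$ and an
isolating approximation, and a number field by a primitive element. The
field $K$ is part of the input. An expression by radicals is written as a
sequence of arithmetic operations and extractions of real roots in which
earlier results may be reused. All algorithms are deterministic.

\smallskip

We use the following known facts, cf.~\cite[\S\S2,3]{lenstra} and
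\cite{kll}. In polynomial time one can factor polynomials over number
fields, find a primitive element for a bounded number of generators, solve
systems of linear congruences, and recover an algebraic number of
polynomially bounded size from approximations. A splitting field can be
constructed in time polynomial in its degree and the length of the input.
The radicals of an extension are found by means of Lagrange resolvents.

\begin{lem}\label{linear}
Let $F$ be a real field, $x\in R$, let $\Delta$ be the set of conjugates of
$x$ over $F$ and $q:=|\Delta|$. The rule $\varphi(\sigma x):=\sigma y/y$
gives a bijection from the classes of radicals $y$ in $\D(F[x]|F)$ to the
maps $\varphi:\Delta\to\mu_q$ with
\begin{equation}\label{system}
\varphi(\sigma a)=\varphi(\sigma x)\,\sigma(\varphi(a))
\quad\text{for all }\sigma\in\gal_F,\ a\in\Delta.
\end{equation}
The absolute value of any nonzero sum $\sum_{a\in\Delta}\varphi(a)^{-1}a^k$,
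$0\leq k<q$, is a radical belonging to $\varphi$. The conjugates of $x$ over
$F[x]\cap F_1$, and also those over $F_1$, are the $a\in\Delta$ with
$\varphi(a)=1$ for all $\varphi$.
\end{lem}

\begin{proof}
The order of a radical $y$ divides $q$. The associated map is well defined,
satisfies (\ref{system}) and determines the class of $y$. Conversely, let
$\varphi$ be a solution. Then $\varphi(x)=1$, and one of the $q$ sums, say
$y$, is nonzero by Vandermonde's determinant. From (\ref{system}) we get
$\sigma y=\varphi(\sigma x)y$ for all $\sigma\in\gal_F$, so $y\in F[x]$ and
$y^q\in F$. The last assertion follows from Proposition \ref{disjoint}.
\end{proof}

Let $\zeta$ generate $\mu_q$. The equation (\ref{system}) depends on
$\sigma$ only through the triple $(\sigma x,\sigma a,\sigma\zeta)$. So we
have a system of at most $q^4$ linear congruences modulo $q$, with at most
$q$ solutions. It can be written down once the conjugates over $F$ of the
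triples $(x,a,\zeta)$, $a\in\Delta$, are known.

\begin{prop}\label{inner}
The inner tower of a real number field $E\supseteq K$ can be computed in
polynomial time. For $x\in E_{(j)}$ an expression of depth at most $j$ can
be computed in polynomial time.
\end{prop}

\begin{proof}
Write $E=\QQ[\theta]$ with an algebraic integer $\theta$ of degree $n$, and
let $b\geq1$ bound the absolute values of its conjugates. Given
$F=E_{(j)}$, we set up (\ref{system}) for $\theta$ by factoring over $F$.
Lemma \ref{linear} then yields representatives for $\D(E|F)$ and the minimal
polynomial of $\theta$ over $E_{(j+1)}$. The tower is stationary after at
most $\log_2n$ steps.

\smallskip

The sizes do not accumulate. Each field $E_{(j)}$ is generated by the
coefficients of a monic factor of the minimal polynomial of $\theta$ over
$\QQ$. Each radical is an algebraic integer of $E$ whose conjugates are
bounded by $nb^n$. By Kneser's theorem the products of $j$ radicals, one
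representative from each step, form a $K$-basis of $E_{(j)}$. Linear algebra
expresses $x$, and also the radicands of the next step, in this basis.
\end{proof}

Part (2) of the next theorem is the real counterpart of the theorem of
S.~Landau and G.~L.~Miller \cite{landaumiller}, and its proof uses their
reduction to primitive groups. Part (4) should be compared with the
algorithm for expressions of depth two in \cite{bloemer1}.

\begin{theo}\label{algotheo}
Let $x$ be a real algebraic number and $M$ the Galois closure of $K[x]|K$.
\begin{enumerate}
\item In time polynomial in $[M:K]$ and the length of the input one can
decide whether $x\in K_\infty$ and, if so, compute the depth of $x$ and an
expression of this depth by real radicals.
\item In polynomial time one can decide whether $x\in K_\infty$ and, if so,
compute an expression for $x$ by real radicals.
\item If $x$ can be expressed by real radicals with odd indices, then an
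expression whose depth is minimal among all expressions by real radicals can
be computed in polynomial time.
\item For every fixed $j$ one can decide in polynomial time whether
$x\in K_j$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) The field $N$ of section \ref{secgalois} is a splitting field of degree
at most $2[M:K]^2$ over $K$. By Theorem \ref{maintheo} it is enough to apply
Proposition \ref{inner} to $N^+$.

\smallskip

(2) One can test the solvability of $\gal(M|K)$ and compute a chain
(\ref{chain}) in polynomial time, see \cite{landaumiller} and
\cite[\S3]{lenstra}. A primitive solvable group of degree $n$ has order at
most $n^{13/4}$ by \cite{palfy} and \cite{wolf}. So in the solvable case the
algorithm of (1) runs in polynomial time for a generator of each step
$L^\nu|L^{\nu-1}$. It succeeds for all steps if and only if $x\in K_\infty$,
and then we concatenate the expressions.

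\smallskip

(3) By Corollary \ref{primes} we can apply Proposition \ref{inner} to
$K[x]$.

\smallskip

(4) We show by induction on $j$ that the conjugates over $K_j$ of any
algebraic number $\xi$ can be listed in polynomial time. For $j=0$ this is
factorisation over $K$. For any $j$ it is enough to treat real numbers.
Indeed, let $u$ generate the field spanned by the real and imaginary parts
of $\xi$. Since $i\notin K_j[u]$, the conjugates of the pair $(u,i)$ over
$K_j$ are the pairs $(u',\pm i)$ with $u'$ conjugate to $u$ over $K_j$.

Now let $\xi$ be real and assume the assertion for $j$. We compute the set
$\Delta$ of conjugates of $\xi$ over $K_j$. Using primitive elements we also
compute the conjugates over $K_j$ of the triples $(\xi,a,\zeta)$,
$a\in\Delta$, where $\zeta$ is a root of unity of order $|\Delta|$. These
are polynomially many calls on inputs of polynomial size. We then solve
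(\ref{system}) for $F=K_j$, and Lemma \ref{linear} gives the conjugates of
$\xi$ over $K_{j+1}$.
\end{proof}

\begin{myrem}
The degree $[M:K]$, which also governs the running time of Landau's
algorithm \cite{landau}, can be exponential in the degree of $x$. We do not
know whether the exact depth can be computed in polynomial time when even
indices occur and the depth is not bounded.
\end{myrem}

\end{document}
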